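\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{An integrable (2+1) dimensional system for an ion acoustic wave in a magnetized plasma: explicit coefficients and validity up to times of order $\epsilon^{-3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee, Janaki and Kundu formally derived a (2+1) dimensional evolution equation, accompanied by a space-type nonlinear Schr\"odinger (NLS) equation, for an ion wave of amplitude $\epsilon$ in a magnetized plasma. It is shown that their two equations are incompatible for almost all parameter values. Adding one phase term to the expansion gives an integrable pair, with coefficients in closed form, for every field strength and every nondegenerate carrier. This pair is then proved to approximate exact solutions of the fluid equations on its own time scale $\epsilon^{-3}$, a full power of $\epsilon$ beyond the NLS time scale. For small analytic envelopes the result holds for an undriven plasma on the whole plane. For localized analytic envelopes of any size, including multisolitons, it holds in a slab, with an error of almost third order.
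\end{abstract}
\maketitle

\section{Introduction}

Integrable equations have served as models of nonlinear ion waves since Washimi and Taniuti \cite{Washimi} obtained the Korteweg--de Vries equation for a cold plasma. Modulated ion waves obey the NLS equation \cite{Shimizu}. In a magnetic field and in several dimensions one finds the Zakharov--Kuznetsov equation \cite{ZK} and the Davey--Stewartson system, the latter integrable in a special limit \cite{Nishinari}. Mukherjee, Janaki and Kundu \cite{MJK} stretched the two directions perpendicular to the field unequally and arrived at
\begin{equation}
iu_t+u_{xy}+2iu(u\bar u_x-\bar uu_x)=0, \label{KMN}
\end{equation}
first proposed for ocean waves \cite{KMN} and widely studied since (see, e.g., \cite{Singh}). Its Lax pair yields (\ref{KMN}) together with an NLS equation in which $y$ plays the role of time, and integrability refers below to this pair. The derivation in \cite{MJK} is formal, the coefficients of the final equation are only plotted, and the compatibility of the two derived equations is not checked.

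Equation (\ref{KMN}) acts on times of order $\epsilon^{-3}$, whereas the standard error estimates for envelope equations stop at $\epsilon^{-2}$ \cite{Kalyakin}. For the ion fluid equations such estimates are known in one dimension without a magnetic field \cite{LiuPu}. For a Klein--Gordon equation on large tori, Feola and Giuliani \cite{FG} exceed the NLS time scale by a fractional power of the amplitude. Belloni and Giuliani \cite{BG} bound solutions of periodic higher order NLS equations up to physical times $\epsilon^{-3}$, and note that the approximation problem on that scale is open in their setting. We know of no error estimate for (\ref{KMN}) on any time scale.

Here the result of \cite{MJK} is improved in three ways. All coefficients are found explicitly. Integrability, which the expansion of \cite{MJK} gives only on a parameter set of measure zero, is obtained for all nondegenerate parameters. Finally, the reduction is proved to be valid up to times $\epsilon^{-3}$. The change of envelope we use is Kodama's transformation \cite{Kodama}, and the appearance of the NLS hierarchy in multiple scale expansions is known at the formal level \cite{DMS}. The new results are the coefficients, the incompatibility and the error estimates.

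Section II contains the derivation and Section III the compatibility condition. The approximation theorem is proved in Section IV and applied to solitons in Section V. Section VI contains concluding remarks, and the nonlinear coefficient is computed in the Appendix.

\section{Derivation of the two dimensional system for electrostatic waves in a magnetized plasma}

We use the normalized equations of \cite{MJK} in the plane perpendicular to the field,
\begin{equation}
n_t+\nabla\cdot(nv)=0,\qquad v_t+v\cdot\nabla v+\nabla\phi=\alpha Jv,\qquad \nabla^2\phi=e^\phi-n, \label{basic}
\end{equation}
where $Jv=(v_2,-v_1)$ and $\alpha=\omega_{ci}/\omega_{pi}>0$. A linear wave with wave vector $q$ has frequency
\[
\Omega(q)=\big[\alpha^2+|q|^2/(1+|q|^2)\big]^{1/2}.
\]
For the carrier $k$ put $\omega=\Omega(k)$ and $\theta=k_xx+k_yy-\omega t$. Subscripts on $\omega$, and later on $\Gamma$ and $\lambda$, denote derivatives with respect to $k_x,k_y$. We assume only
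\begin{equation}
M:=\omega_y\neq0,\qquad \beta:=\omega_{xx}/2\neq0, \label{nondeg}
\end{equation}
and keep the stretching of \cite{MJK},
\[
\xi=\epsilon(x-\omega_xt),\qquad \eta=\epsilon^2y,\qquad \tau=\epsilon^3t .
\]
We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants $c,C>0$ are independent of $\epsilon$.

\subsection{Canonical variable}

The ratio $(\alpha+\curl v)/n$ is carried by the flow. We consider motions in which it has its equilibrium value, as in \cite{CX} for rotating shallow water, so that
\[
n=1+\alpha^{-1}\curl v .
\]
The continuity equation is then the curl of the momentum equation. The latter reads
\[
v_t=\alpha nJv-\nabla\big(\phi+\tfrac12|v|^2\big)=\alpha J\frac{\delta\mathcal H}{\delta v},\qquad
\mathcal H=\int\Big[\tfrac12n|v|^2+\tfrac12|\nabla\phi|^2+(\phi-1)e^\phi+1\Big].
\]
With $q^\perp=(-q_2,q_1)$, introduce the Fourier multiplier
\[
S(q)=\Big(\frac\alpha\Omega\Big)^{1/2}\Big[I+\frac{q^\perp\otimes q^\perp}{\alpha(\alpha+\Omega)(1+|q|^2)}\Big].
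\]
It is symmetric with determinant one, so $SJS=J$. Both $S$ and $S^{-1}$ are symbols of order zero, holomorphic and bounded for small $|{\rm Im}\,q|$. Separating the linear part gives
\begin{equation}
v_t=\Omega JS^2v+N(v),\qquad N(v)=-v\cdot\nabla v+\nabla(1-\nabla^2)^{-1}(e^\phi-1-\phi). \label{veq}
\end{equation}
The variable $a=(2\alpha)^{-1/2}[(Sv)_1+i(Sv)_2]$ therefore satisfies
\begin{equation}
ia_t=\frac{\delta\mathcal H}{\delta\bar a}=\Omega a+\mathcal N(a),\qquad
n-1=\lambda(-i\nabla)a+{\rm c.c.},\qquad \lambda(q)=\frac{q_1-iq_2}{\sqrt{2\Omega(q)}}, \label{aeq}
\end{equation}
where $\mathcal N=i(2\alpha)^{-1/2}[(SN)_1+i(SN)_2]$.

The magnetic field excludes all three-wave resonances. The function $\Omega_0(q)=|q|/\langle q\rangle<1$ is increasing and concave in $|q|$, hence subadditive. The triangle inequality for the vectors $(\alpha,\Omega_0)$ gives $\Omega(q)+\Omega(q')\ge[4\alpha^2+\Omega_0(q+q')^2]^{1/2}$. Thus
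\begin{equation}
\Omega(q)+\Omega(q')-\Omega(q+q')\ \ge\ g_0:=\sqrt{4\alpha^2+1}-\sqrt{\alpha^2+1}>0 . \label{gap}
\end{equation}

\subsection{Elimination of the harmonics}

Write $a=\sum_la_l(z)e^{il\theta}$ with $z=(x-\omega_xt,y,t)$, treating $\theta$ as an independent variable. Let $D=-i\nabla_z$ have symbol $\kappa$. Equation (\ref{aeq}) becomes $d_l(D)a_l=\mathcal N_l$, where
\[
d_l(\kappa)=l\omega+\omega_x\kappa_1-\kappa_3-\Omega\big(lk+(\kappa_1,\kappa_2)\big).
\]
By (\ref{gap}), $d_l(0)\ge(l-1)g_0$ for $l\ge2$. Also $d_l(0)\le-(|l|+1)\alpha$ for $l\le0$. Hence, on a fixed small cube about $\kappa=0$,
\begin{equation}
|d_l|\ge c\langle l\rangle\quad(l\ne1),\qquad d_1=\tilde d(\kappa)\,[\kappa_2-\ell(\kappa_1,\kappa_3)]. \label{symbols}
\end{equation}
The factorization follows from $M\neq0$. Here $\tilde d$ and $\ell$ are real and smooth, and neither $\tilde d$ nor $\partial\ell/\partial\kappa_3$ vanishes. Fix an even smooth cutoff $\chi=\prod_i\chi_0(\kappa_i)$, supported inside the cube and equal to one near $0$. Given $a_1=B$ with spectrum in ${\rm supp}\,\chi$, we solve
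\begin{equation}
a_l=(\chi/d_l)(D)\,\mathcal N_l(a),\qquad l\neq1. \label{slave}
\end{equation}

To do so, consider series
\begin{equation}
\mathcal V(B)(z)=\sum_m\int\prod_{i=1}^mB^{\#}(z-z_i)\,d\mu_m,\qquad
\|\mathcal V\|=\sum_m\rho^m\int\max_i\langle z_i\rangle^{20}\,d|\mu_m| . \label{series}
\end{equation}
Each $B^\#$ is $B$ or $\bar B$, with a separate measure for each pattern. The sums $\sum_l\mathcal V_le^{il\theta}$, normed by $\sum_l\langle l\rangle^{20}\|\mathcal V_l\|$, form a Banach algebra.

The operators $(1-\nabla^2)^{-1}$ and $\nabla(1-\nabla^2)^{-1}$ are bounded on this algebra, since their kernels are integrable and decay exponentially. So Poisson's equation determines $\phi$ analytically from small $v$. In (\ref{slave}), the operators $S^{\pm1}$ and $\nabla$ act on each harmonic only through $\kappa$ in the cube. They may be replaced by convolutions with Schwartz kernels, of size $O(1)$ and $O(\langle l\rangle)$ respectively. The one power of $\langle l\rangle$ lost in $v\cdot\nabla v$ is regained by (\ref{symbols}).

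Since $\mathcal N$ is at least quadratic, (\ref{slave}) is a contraction for small $\rho$. Its solution $a_l=\Psi_l(B)$ is a series of degree at least two, independent of $\epsilon$. Invariance under shifts of $\theta$ shows that only $\Psi_0$ and $\Psi_{\pm2}$ have quadratic terms, and that
\[
\mathcal G(B):=\chi(D)\mathcal N_1
\]
has only the degrees $3,5,\dots$.

\subsection{The evolution equations}

The equations $d_l(D)a_l=\mathcal N_l$ come from a real action, and eliminating the harmonics leaves a real action. Near $\kappa=0$, the cubic part of $\mathcal G$ is thus the gradient of a real quartic functional. Its symbol $T(\kappa^a,\kappa^b;\kappa^c,\kappa^d)$, defined for $\kappa^a+\kappa^b=\kappa^c+\kappa^d$, is symmetric within each pair, and is conjugated when the pairs are exchanged. Its linear Taylor term is therefore a real linear function of $\kappa^a+\kappa^b$, as usual in Hamiltonian modulation theory \cite{CGS}.

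That term is fixed by the diagonal values of $T$. For $B=B_0e^{i\kappa\cdot z}$, the equation $d_1(D)B=\mathcal G(B)$ is the nonlinear dispersion relation of a periodic wave. On the surface $d_1=0$ the diagonal value is thus $\Gamma(k+(\kappa_1,\kappa_2))$, where $\Gamma$ is the frequency shift per unit $|B_0|^2$. The $\kappa_1$ axis is tangent to this surface, so the $\kappa_1$ part of the linear term is $\frac12\Gamma_x(\kappa_1^a+\kappa_1^b)$.

Put $s=|k|^2$, $K_1=1/(1+s)$, $K_2=1/(1+4s)$ and $\Delta=3\alpha^2+12s^2K_1K_2$. The Appendix gives
\begin{equation}
\Gamma=\frac{sG}{4\omega^2},\qquad
G=\frac{6\omega^2sK_1K_2(3-2K_1)+2s^2K_1^4K_2^2}{\Delta}+\frac{sK_1^4(1+K_2)}2 . \label{Gamma}
\end{equation}
In particular, $\Gamma>0$ for all $k\neq0$ and all $\alpha$.

Now set $B=\epsilon A(\xi,\eta,\tau)$ and $\mathcal G_\epsilon(A)=\epsilon^{-3}\mathcal G(\epsilon A)$. Taylor expansion gives
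\begin{align}
\epsilon^{-2}d_1(D)A-\mathcal G_\epsilon(A)&=E_0(A)+\epsilon E_1(A)+O(\epsilon^2),\label{expand}\\
E_0(A)&=iMA_\eta+\beta A_{\xi\xi}-\Gamma|A|^2A,\nonumber\\
E_1(A)&=iA_\tau+\omega_{xy}A_{\xi\eta}-\tfrac i6\omega_{xxx}A_{\xi\xi\xi}+i\Gamma_x|A|^2A_\xi .\nonumber
\end{align}
Following \cite{Kodama}, take real constants $P,Q$ and substitute
\begin{equation}
A=u+i\epsilon(Pu_\xi+Qu\Phi),\qquad \Phi=\int_{-\infty}^\xi|u|^2d\xi' . \label{ansatz}
\end{equation}
At order $\epsilon^0$ we obtain the space-type NLS equation
\begin{equation}
iMu_\eta+\beta u_{\xi\xi}-\Gamma|u|^2u=0. \label{NLS}
\end{equation}
It implies $M\Phi_\eta=\beta j$, where $j=i(\bar uu_\xi-u\bar u_\xi)$. For real $\vartheta$, the linearization $E_0'$ at $u$ satisfies
\begin{equation}
E_0'[iu\vartheta]=-Mu\vartheta_\eta+i\beta(2u_\xi\vartheta_\xi+u\vartheta_{\xi\xi}). \label{phase}
\end{equation}
From this and the $\xi$ derivative of (\ref{NLS}),
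\[
E_0'[iu\Phi]=2i\beta(|u|^2u_\xi+u^2\bar u_\xi),\qquad E_0'[iu_\xi]=2i\Gamma u^2\bar u_\xi .
\]
Put $c_3=\omega_{xxx}/(3\omega_{xx})$ and eliminate $u_{\xi\xi\xi}$ by (\ref{NLS}). At order $\epsilon$ we obtain
\begin{equation}
iu_\tau+(\omega_{xy}-c_3M)u_{\xi\eta}+i(\Gamma_x-2c_3\Gamma+2\beta Q)|u|^2u_\xi+i(2\Gamma P-c_3\Gamma+2\beta Q)u^2\bar u_\xi=0. \label{general}
\end{equation}
With the choice
\begin{equation}
P=\frac12\frac{\partial}{\partial k_x}\ln\Big|\frac{\Gamma M^2}{\omega_{xx}}\Big|,\qquad
Q=-\frac1M\frac{\partial}{\partial k_x}\Big(\frac{\Gamma M}{\omega_{xx}}\Big), \label{PQ}
\end{equation}
this becomes
\begin{gather}
iu_\tau+C_1u_{\xi\eta}+2iC_2u(u\bar u_\xi-\bar uu_\xi)=0,\label{2d}\\
C_1=\omega_{xy}-\frac{M\omega_{xxx}}{3\omega_{xx}},\qquad C_2=\frac{\Gamma C_1}{2M}.\label{C12}
\end{gather}
With $\lambda=\lambda(k)$, the density through second order is
\begin{equation}
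n_u=1+\Big\{\epsilon\lambda ue^{i\theta}+i\epsilon^2\big[(\lambda P-\lambda_x)u_\xi+\lambda Qu\Phi\big]e^{i\theta}+\epsilon^2R_2\lambda^2u^2e^{2i\theta}+{\rm c.c.}\Big\}. \label{nu}
\end{equation}
The constant $R_2$ is given in the Appendix. There is no mean term because $\lambda(0)=0$.

\section{Integrability of the system}

Let $C_1,C_2$ be arbitrary for the moment. Eliminating $u_{\xi\eta}$ between (\ref{NLS}) and (\ref{2d}) gives
\begin{equation}
u_\tau=-\frac{C_1}M\big(\beta u_{\xi\xi\xi}-3\Gamma|u|^2u_\xi\big)-\Big(2C_2-\frac{\Gamma C_1}M\Big)iuj. \label{mkdv}
\end{equation}
The first term is the complex modified KdV flow of the NLS hierarchy, which commutes with (\ref{NLS}) \cite{AKNS}. For the coefficients (\ref{C12}) the second term is absent. \emph{The pair (\ref{NLS}), (\ref{2d}) is therefore integrable for every $\alpha>0$ and every $k$ satisfying (\ref{nondeg}).}

If $\beta<0$ and $C_1\ne0$, measure $u$ in units of $(-2\beta/\Gamma)^{1/2}$ and use $(\xi,-\beta\eta/M,-\beta C_1\tau/M)$ as $(x,y,t)$. The pair then becomes exactly (\ref{KMN}) and $iu_y=u_{xx}+2|u|^2u$.

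The relation $2MC_2=\Gamma C_1$ is also necessary. Suppose it fails, and let $u$ be a smooth common solution decaying in $\xi$ with its derivatives. Both $u_\tau$ and the first term of (\ref{mkdv}) lie in the kernel of $E_0'$, so $E_0'[iuj]=0$. Multiplying (\ref{phase}) by $\bar u$ and taking the imaginary part gives $(|u|^2j_\xi)_\xi=0$. Hence $|u|^2j_\xi=0$. Since $j_\xi$ also vanishes wherever $u$ does,
\[
M\,\partial_\eta|u|^2=\beta j_\xi\equiv0 .
\]
Such a pair has no oblique solitons, and so no oblique soliton collisions.

In \cite{MJK} the second order amplitude is assumed proportional to $iu_\xi$, which means $Q=0$ in (\ref{ansatz}). A suitable $P$ still brings (\ref{general}) to the form (\ref{2d}), but with $2C_2=2c_3\Gamma-\Gamma_x$. That pair is compatible only if
\begin{equation}
\omega_{xx}\,\partial(\Gamma M)/\partial k_x=\Gamma M\omega_{xxx}. \label{exceptional}
\end{equation}

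Consider the example of \cite{MJK}, $k=(1,1)$ and $\alpha=0.4$. Substitution in our formulas gives
\[
M=0.1222,\quad \omega_{xx}=-0.05716,\quad\omega_{xy}=-0.1794,\quad\omega_{xxx}=-0.1399,\quad G=0.3940,\quad\Gamma_x/\Gamma=0.236 .
\]
Write (\ref{2d}) for the density amplitude $\lambda u$ and multiply it by $-2\omega^2$. For $Q=0$ its three coefficients are $(-1.653,\,0.461,\,-0.500)$. The last includes the factor 2, as in the formulas of Section III of \cite{MJK}. These agree with the values $(-1.65,\,0.46,\,-0.49)$ read there from a graph, which checks our calculation independently. Compatibility, however, requires the last coefficient to be $+0.818$.

Thus (\ref{exceptional}) fails at this point. Both sides are real analytic on the connected set $k\ne0$, $\alpha>0$, so it fails almost everywhere.

\section{Validity up to times of order $\epsilon^{-3}$}

From now on the coefficients are (\ref{PQ}) and (\ref{C12}). For $f$ holomorphic in $|{\rm Im}\,\xi|<\sigma$, let $\|f\|_\sigma=\sup_{|\zeta|<\sigma}\|f(\cdot+i\zeta)\|_{L^2}$.

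\begin{theorem}
Fix $\alpha>0$, a carrier satisfying (\ref{nondeg}), numbers $\sigma,L>0$, and $0<\nu<1/4$.

(i) There are $\delta,\tau_0>0$ with the following property. If $\|u_0\|_\sigma+\|\xi u_0\|_\sigma\le\delta$, the pair (\ref{NLS}), (\ref{2d}) has a solution $u$ for $\eta\in\mathbb R$, $|\tau|\le6$, with $u(\cdot,0,0)=u_0$. For all small $\epsilon$, (\ref{basic}) has a classical solution on the whole plane, with $v(t)\in H^4(\mathbb R^2)$, for $|t|\le\tau_0\epsilon^{-3}$. Throughout this interval,
\[
|n-n_u|\le\epsilon^{2-\nu}\qquad\text{for } x\in\mathbb R,\ |y|\le L\epsilon^{-3}.
\]

(ii) Let $u$ be a solution of the pair of any size for $|\eta|\le L+6$, $|\tau|\le6$, with $\sup_{\eta,\tau}\|u\|_\sigma<\infty$. There is $\tau_0>0$ such that, for all small $\epsilon$, (\ref{basic}) has a classical solution in the slab $|y|<L\epsilon^{-2}$ for $|t|\le\tau_0\epsilon^{-3}$. There,
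\[
|n-n_u|\le\epsilon^{3-\nu}.
\]
\end{theorem}

Neither $\delta$ nor $\tau_0$ depends on $\epsilon$. The difficulty is that an energy estimate lets errors grow like $e^{C\epsilon^2t}=e^{C\tau/\epsilon}$, which defeats any finite order expansion. We therefore construct an approximation with residual $O(e^{-c/\epsilon})$, using analyticity as in averaging theory \cite{Neishtadt}.

Fix a small $\gamma>0$ and put $h=\epsilon^\gamma$. We write $X\lesssim Y$ for $X\le C\epsilon^{-C'\gamma}Y$, with $C'$ independent of $\gamma$. Put $\epsilon_*=\epsilon$ in case (i) and $\epsilon_*=\epsilon^2$ in case (ii).

\subsection{Bounds on the envelope}

In case (ii), Cauchy's estimate and the equations bound all derivatives of $u$ on a narrower strip.

In case (i) we make the wave train finite. Choose $\varphi\in C_c^\infty(\mathbb R)$ with $0\le\varphi\le1$ and $\varphi(\varsigma)=1$ for $|\varsigma|\le1+L/|M|$. Let $u(\xi,\eta,\tau;\varsigma)$ have datum $\varphi(\varsigma)u_0$. We claim that, for small $\delta$, on a narrower strip and for $|\tau|\le6$,
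\begin{equation}
|u|\le C\delta\langle\eta\rangle^{-1/2},\qquad \|\partial^mu\|_{L^2_\xi}\le C\langle\eta\rangle^{\gamma}\quad(m\le30/\gamma), \label{decay}
\end{equation}
where $\partial$ is any derivative in $(\xi,\eta,\tau,\varsigma)$.

First solve (\ref{mkdv}) at $\eta=0$ in the norms
\[
\|e^{\sigma'|p|}\langle p\rangle^3\hat u\|_{L^2}+\|e^{\sigma'|p|}\langle p\rangle\partial_p\hat u\|_{L^2},\qquad \sigma/2\le\sigma'\le3\sigma/4 .
\]
These are algebra norms, the linear group is bounded on them for $|\tau|\le12$, and the cubic term loses one derivative. The abstract Cauchy--Kovalevskaya iteration gives a solution of size $O(\delta)$ for $|\tau|\le6$, smooth in $\varsigma$. Then solve (\ref{NLS}) in $\eta$ for each $\tau$. Since the flows commute, the result solves both equations.

For the decay we run the argument of Hayashi and Naumkin \cite{HN} on complex lines. Rescale (\ref{NLS}) to $iu_\eta+\frac12u_{\xi\xi}=\pm|u|^2u$ and take $\eta>0$; the other sign is similar. For $|\zeta|\le\sigma/2$, the function $u_\zeta=u(\cdot+i\zeta)$ solves this equation with nonlinearity $u_\zeta^2\bar u_{-\zeta}$. Put
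\[
\mathcal A=\sup_\zeta\|u_\zeta\|_\infty,\qquad \mathcal E=\sup_\zeta\big(\|u_\zeta\|_{H^1}+\|(\xi+i\eta\partial_\xi)u_\zeta\|_{L^2}\big).
\]
The operator $\xi+i\eta\partial_\xi$ commutes with the linear equation and obeys the product rule on this nonlinearity, up to a sign. Hence $\mathcal E\le C\delta+C\int_0^\eta\mathcal A^2\mathcal E$.

With $f_\zeta=e^{i\eta p^2/2}\hat u_\zeta=e^{-\zeta p}f_0$ and $V=e^{-i\partial_p^2/2\eta}$, one has
\[
|u_\zeta(\eta p)|=\eta^{-1/2}|Vf_\zeta(p)|,\qquad i\partial_\eta f_\zeta=\pm\eta^{-1}V^{-1}\big[(Vf_\zeta)^2\,\overline{Vf_{-\zeta}}\big].
\]
Here $V$ is unitary on $H^1$, and $\|(V^{\pm1}-1)f\|_\infty\le C\eta^{-1/4}\|f\|_{H^1}$. Since $f_\zeta\bar f_{-\zeta}=|f_0|^2$ is real, for $\eta\ge1$ we get
\[
\partial_\eta|f_\zeta|\le C\eta^{-5/4}\mathcal E^3,\qquad \mathcal A\le\eta^{-1/2}\big(\sup_\zeta\|f_\zeta\|_\infty+C\eta^{-1/4}\mathcal E\big).
\]
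A continuity argument gives $\mathcal E\le C\delta\langle\eta\rangle^{C\delta^2}$ and the first bound in (\ref{decay}).

Moser's product inequality in $H^m(\mathbb R^2_{\xi,\varsigma})$ and Gronwall's lemma now give $\|u_\zeta\|_{H^m}\le C\langle\eta\rangle^{C_m\delta^2}$. Derivatives in $\eta,\tau$ follow from the equations. This proves (\ref{decay}).

\subsection{First approximation}

Let $\mathcal B_m$ be the set $|\tau|\le m$ in case (i), and the set $|\tau|\le m$, $|\eta|\le L+m$ in case (ii). Let $U$ be the right side of (\ref{ansatz}), multiplied by a smooth cutoff equal to one on $\mathcal B_5$ and supported in $\mathcal B_6$.

In case (i) we insert $\varsigma=\tau-\epsilon\eta/M$, so that $U$ is supported in $|\eta|\le C/\epsilon$. The operator $M\partial_\eta+\epsilon\partial_\tau$ annihilates $\varsigma$. All other derivatives falling on $\varsigma$ in $E_0+\epsilon E_1$ carry $\epsilon^2$. In both cases, therefore, $(E_0+\epsilon E_1)(U)$ and its low order derivatives have $L^2_\xi$ norm $\lesssim\epsilon^2$ on $\mathcal B_5$.

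Let $A_0$ be $U$ with its $(\xi,\eta,\tau)$ frequencies smoothly cut off at $1/h$. By the derivative bounds, this changes $U$ by $O(\epsilon^{10})$. Put
\[
\mathcal R=\epsilon^{-2}d_1(D)A_0-\mathcal G_\epsilon(A_0).
\]
We also need an entire cutoff $\psi(\eta,\tau)$. Take a smooth cutoff equal to one on $\mathcal B_3$ and supported in $\mathcal B_4$, and convolve it with a normalized Gaussian of variance $\epsilon$. Then $\psi=1+O(e^{-c/\epsilon})$ on $\mathcal B_2$.

All functions are now considered on a tube $|{\rm Im}\,z|<\sigma_1/\epsilon$, with $\sigma_1$ small and fixed, and $\bar f$ means $\overline{f(\bar z)}$. \emph{In this subsection and the next, each norm includes a supremum over imaginary shifts in this tube.} The shifts in $\eta$ and $\tau$ are $O(\epsilon)$. On functions with frequencies $O(1/h)$ they act by convolution with uniformly bounded Schwartz kernels of width $h$.

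Let $H$ be $H^2(\mathbb R^2_{\xi,\tau})$ with the norm $\|(1-h^2\nabla^2_{\xi,\tau})f\|_{L^2}$. Let $\|f\|_{\mathcal M}$ be the norm of multiplication by $f$ on $H$. By scaling,
\[
\|f\|_{\mathcal M}\le C\sum_{m\le2}\|(h\nabla_{\xi,\tau})^mf\|_\infty,\qquad \|f\|_\infty+\|f\|_{\mathcal M}\le Ch^{-1}\|f\|_H .
\]
We have $\|\langle\tau\rangle^2\psi\|_{\mathcal M}\le C$. Bernstein's inequality and (\ref{decay}) give $\|A_0(\eta)\|_{\mathcal M}\le b(\eta)$, where
\[
b=C\delta\langle\eta\rangle^{-1/2}\langle\epsilon\eta\rangle^{-1/2}\ \text{ in case (i)},\qquad b=C\langle\eta\rangle^{-1}\ \text{ in case (ii)}.
\]

Apply Taylor's formula under the integrals (\ref{series}), and likewise to the kernel of $d_1$ localized to the cube. It bounds the remainder of (\ref{expand}) at $A_0$ by $\lesssim\epsilon^2$ in $H$. The terms from outside $\mathcal B_5$ are negligible after multiplication by $\psi$, by the rapid decay of $\psi$ and of the kernels. The support of $U$ has $\eta$-length $O(1/\epsilon)$ in case (i) and $O(1)$ in case (ii). Hence
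\begin{equation}
\|\psi\mathcal R\|_{L^1_\eta H}\lesssim\epsilon_*. \label{Rbound}
\end{equation}

\subsection{Correction of the envelope}

Define
\[
\mathcal IF(\eta)=i\int_{-\infty}^\eta e^{i(\eta-\eta')\epsilon^{-2}\ell(D_1,D_3)}\big[(\chi/\tilde d)(D)F\big](\eta')\,d\eta' .
\]
By (\ref{symbols}), $\epsilon^{-2}d_1(D)\mathcal IF=\chi(D)F$. The operator $\mathcal I$ commutes with translations, real or imaginary, and its output has spectrum in ${\rm supp}\,\chi$. It satisfies
\begin{equation}
\|\mathcal IF\|_{L^\infty_\eta H}+\epsilon^{1/2}\|\langle\tau\rangle^{-1}\mathcal IF\|_{L^2_\eta H}\le C\|F\|_{L^1_\eta H}. \label{smooth}
\end{equation}
The first bound is unitarity. The second is a local smoothing estimate \cite{KPV}. The derivative of $\epsilon^{-2}\ell$ with respect to the frequency $\epsilon^{-3}\kappa_3$, dual to $\tau$, has size $\epsilon$. Taking $\epsilon^{-2}\ell$ as integration variable and using Plancherel's theorem in $\eta$ gives, for $f$ with spectrum in the cube,
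\[
\sup_\tau\|e^{i\eta\epsilon^{-2}\ell}f\|_{L^2_{\xi,\eta}}\le C\epsilon^{-1/2}\|f\|_{L^2_{\xi,\tau}} .
\]
Minkowski's inequality then gives (\ref{smooth}).

We seek $A=A_0+\mathcal IF$ with
\begin{equation}
F=\psi Z,\qquad Z:=\mathcal G_\epsilon(A_0+\mathcal IF)-\mathcal G_\epsilon(A_0)-\mathcal R . \label{fixed}
\end{equation}
On functions holomorphic in the tube, use the norm
\[
\|F\|_*=\int w(\eta)\|F(\eta)\|_H\,d\eta,\qquad w=\exp\Big(-\Lambda\int_{-\infty}^\eta b^2\Big),
\]
with $\Lambda$ to be chosen. In case (i), $\int b^2\le C\delta^2\ln(1/\epsilon)$. In case (ii), $\int b^2\le C$. So $\epsilon^\gamma\le w\le1$ once $\epsilon$, and in case (i) also $\delta$, is small in terms of $\Lambda$ and $\gamma$. Moreover,
\[
w(\eta+\epsilon^2y)\le2\langle y\rangle w(\eta),\qquad b(\eta+\epsilon^2y)\le2\langle y\rangle b(\eta).
\]
For $w$, use the boundedness of $b$ if $|y|\le1/\epsilon$, and $w\ge\epsilon$ otherwise. The moments in (\ref{series}) thus absorb the effect of all translations on $w$, $b$ and $\langle\tau\rangle$, with constants independent of $\Lambda$.

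Take $F,F'$ in the ball $\|F\|_*\le2\|\psi\mathcal R\|_*$, and put $r=\mathcal IF$, $r'=\mathcal IF'$. Telescope each term of $\mathcal G_\epsilon(A_0+r)-\mathcal G_\epsilon(A_0+r')$. Up to conjugation and translation, each resulting product has one factor $r-r'$ and at least two factors $A_0+r$ or $A_0+r'$. Keep two of these and bound the others in $L^\infty_\eta\mathcal M$ by a constant. The sum over the degree $m$ converges because of the factor $\epsilon^{m-3}$. On expanding the two kept factors, two cases arise.

If both are $A_0$, we use $\int_{\eta'}^\infty wb^2\,d\eta\le w(\eta')/\Lambda$ and Fubini's theorem. The contribution to the norm is at most
\[
C\int wb^2\,\|r-r'\|_H\,d\eta\le\frac C\Lambda\|F-F'\|_* .
\]
We fix $\Lambda\ge4C$.

Otherwise one kept factor is $r$ or $r'$. By (\ref{Rbound}) and (\ref{smooth}), it is $\lesssim\epsilon$ in $L^\infty_\eta\mathcal M$. The other kept factor, times $\langle\tau\rangle^{-1}$, is $\lesssim1$ in $L^2_\eta\mathcal M$. Finally, $\langle\tau\rangle^{-1}(r-r')$ is $\lesssim\epsilon^{-1/2}\|F-F'\|_*$ in $L^2_\eta H$. The cutoff $\psi$ supplies the two weights, so the contribution is $\lesssim\epsilon^{1/2}\|F-F'\|_*$.

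For small $\gamma$ and $\epsilon$, the map (\ref{fixed}) thus has Lipschitz constant at most $1/2$ and preserves the ball. Its fixed point satisfies, throughout the tube,
\begin{equation}
|A-A_0|\lesssim\epsilon_*,\qquad |A|\le C . \label{Aclose}
\end{equation}

\subsection{The residual is exponentially small}

Let $a^0=\epsilon Ae^{i\theta}+\sum_{l\ne1}\Psi_l(\epsilon A)e^{il\theta}$, and let $v^0$ be the corresponding velocity. By (\ref{slave}) and (\ref{fixed}),
\begin{equation}
ia^0_t-\Omega a^0-\mathcal N(a^0)=\epsilon^3\big[(\psi-1)Z-(1-\chi(D))\psi Z\big]e^{i\theta}-\sum_l\big[(1-\chi(D))\mathcal N_l\big]e^{il\theta}. \label{res}
\end{equation}
The function $Z$ and the harmonics $N_l$ of $N(v^0)$ are holomorphic in the tube. With the weight $\langle\tau\rangle^{-1}$, their $L^2(dz)$ norms on each shift are $O(\epsilon^{-C})$, summably against $\langle l\rangle^{19}$. This follows from (\ref{smooth}), on putting one factor in $L^2$ and the others in $L^\infty$. The same argument, with Cauchy's estimate, gives $v^0(t)\in H^4$.

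For any such function $f$, the part of $(1-\chi_0(D_i))f$ with $\pm\kappa_i>0$ is obtained from $f$, shifted by $\mp i\sigma_1/2\epsilon$ in $z_i$, through the multiplier
\[
(1-\chi_0(\kappa_i))\,1_{\pm\kappa_i>0}\;e^{-\sigma_1|\kappa_i|/2\epsilon}.
\]
Its kernel has moments $O(e^{-c/\epsilon})$. So the terms of (\ref{res}) containing $1-\chi(D)$ are exponentially small in the weighted $L^2$ norm. Cauchy's estimate extends this to their derivatives, and the spatial multipliers $S^{\pm1}$ are bounded on $H^4$. The term $(\psi-1)Z$ is exponentially small on $\mathcal B_2$.

Let $\varrho$ be the residual of $v^0$ in (\ref{veq}). In case (ii), multiply it by a cutoff equal to one for $|\eta|\le L$ and to zero for $|\eta|\ge L+1$. The kernel of $S^{-1}$ decays exponentially away from the origin, so the region $|\eta|>L+2$ then contributes an exponentially small amount. In both cases,
\begin{equation}
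\int_{|t|\le\epsilon^{-3}}\|\varrho(t)\|_{H^4(\mathbb R^2)}\,dt\le e^{-c/\epsilon}. \label{small}
\end{equation}

\subsection{Passage to an exact solution}

By (\ref{Aclose}) and Cauchy's estimate, all derivatives of $A$ in $(x,y,t)$ are $O(\epsilon)$. Hence, for a constant vector $\mathbf e$,
\begin{equation}
v^0=\epsilon(Ae^{i\theta}\mathbf e+{\rm c.c.})+O(\epsilon^2)\quad\text{in }C_b^{15}(\mathbb R^2). \label{v0}
\end{equation}
Let $v=v^0+\tilde v$, where
\[
\tilde v_t=\Omega JS^2\tilde v+N(v^0+\tilde v)-N(v^0)-\varrho,\qquad\tilde v(0)=0 .
\]
Then $v$ solves (\ref{veq}) exactly, on the plane in case (i) and in the slab in case (ii). The equation for $\tilde v$ is a transport equation with bounded lower order terms. It has a solution in $H^4$ for as long as the norm stays small. Suppose $\|\tilde v\|_{H^4}\le\epsilon^2$.

We use the standard commutator bound \cite{Taylor}. For a Fourier multiplier $\mathfrak s$ with a symbol of order $m\in\{0,4\}$ and a scalar function $g$,
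\begin{equation}
\|[\mathfrak s,g]\nabla f\|_{L^2}+\|[\mathfrak s,g]f\|_{L^2}\le C\min\big(\|\nabla g\|_{C_b^{10}},\|g\|_{H^4}\big)\|f\|_{H^m}. \label{comm}
\end{equation}
Put $\mathfrak s(q)=\langle q\rangle^4S(q)$, $f=\mathfrak s\tilde v$, $A_+=A$ and $A_-=\bar A$. The operator $X=v\cdot\nabla+\frac12\nabla\cdot v$ is skew-symmetric. By (\ref{v0}) and (\ref{comm}), in $L^2$,
\begin{equation}
f_t=\Omega Jf-Xf+\epsilon\sum_\pm A_\pm e^{\pm i\theta}m_\pm(-i\nabla)f+O\big(\epsilon^2\|f\|+\|\varrho\|_{H^4}\big), \label{feq}
\end{equation}
with matrix symbols $m_\pm$ of order zero.

Indeed, the terms quadratic in $\tilde v$, apart from those in $X$, are $O(\|f\|^2)$. In the terms linear in $v^0$, moving $A_\pm$ through a multiplier costs a further factor $\epsilon$, while moving $e^{\pm i\theta}$ shifts its symbol by $\pm k$. For example, the transport term contributes $-[\mathfrak s(q+k)-\mathfrak s(q)](i\mathbf e\cdot q)\mathfrak s(q)^{-1}$ to $m_+$, and this has order zero.

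We remove the $O(\epsilon)$ term by a normal form \cite{Shatah,Kalyakin}. Let $g_\pm(q)$ solve
\[
\Omega(q\pm k)Jg_\pm-\Omega(q)g_\pm J\pm i\omega g_\pm=m_\pm .
\]
Left and right multiplication by $J$ are diagonal in one fixed basis of matrices. The eigenvalues of the map on the left have modulus $|\Omega(q\pm k)+\iota\,\Omega(q)+\iota'\omega|$, with $\iota,\iota'=\pm1$. By (\ref{gap}) they are at least $g_0$, so $g_\pm$ are symbols of order zero.

Put $\mathcal K=\sum_\pm A_\pm e^{\pm i\theta}g_\pm(-i\nabla)$ and $\tilde f=f+\epsilon\mathcal Kf$. The norms of $f$ and $\tilde f$ are equivalent. We have $\partial_tA=O(\epsilon)$, and $[\mathcal K,X]=O(\epsilon)$ on $L^2$ by (\ref{comm}). Therefore
\[
\tilde f_t=(\Omega J-X)\tilde f+O\big(\epsilon^2\|\tilde f\|+\|\varrho\|_{H^4}\big).
\]
Since $\Omega J-X$ is skew-symmetric, Gronwall's lemma and (\ref{small}) give
\[
\|\tilde v(t)\|_{H^4}\le C\exp\big[(C|\tau|-c)/\epsilon\big].
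\]
For $|\tau|\le\tau_0:=\min(1,c/2C)$ this is far below $\epsilon^2$, so the solution exists on the whole interval.

Finally, we compute $n$ from (\ref{aeq}). By (\ref{Aclose}), $A$ differs from $U$ by $\lesssim\epsilon_*$. In the regions named in the theorem, $U$ equals (\ref{ansatz}) for the given $u$. Taylor expansion of $\lambda$ and of the quadratic parts of $\Psi_0,\Psi_{\pm2}$ then gives $|n-n_u|\lesssim\epsilon\epsilon_*$. Taking $\gamma$ small in terms of $\nu$ proves the theorem. \qed

\section{Soliton solutions}

Since $\Gamma>0$, bright solitons exist exactly when $\omega_{xx}<0$, that is, when
\[
k_x^2\,\big(4K_1+K_1^2/\omega^2\big)>1 .
\]
For complex $\mu$ with $\mu_r={\rm Re}\,\mu>0$, the 1-soliton solution of the pair is
\[
u=\Big(\frac{-\omega_{xx}}\Gamma\Big)^{1/2}\mu_r\,e^{i\,{\rm Im}\,\Xi}\,{\rm sech}({\rm Re}\,\Xi),\qquad
\Xi=\mu\xi+\frac\beta M\big(i\mu^2\eta-C_1\mu^3\tau\big).
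\]

The higher solitons \cite{AKNS} are quotients of finite sums of exponentials. Their denominators have no real zeros and are dominated by a single exponential as $\xi\to\pm\infty$. On compact sets of $(\eta,\tau)$ they are therefore holomorphic and exponentially decaying in a fixed strip. Part (ii) of the theorem applies to all of them, so their collisions occur in exact solutions of (\ref{basic}), up to an error $\epsilon^{3-\nu}$ in the density.

The term $Qu\Phi$ has a visible effect. Across one soliton it shifts the phase of the carrier by
\[
\epsilon Q\int|u|^2d\xi=2\epsilon\mu_r\frac{\partial}{\partial k_x}\ln\Big|\frac{\Gamma M}{\omega_{xx}}\Big| .
\]
This changes the density at order $\epsilon^2$, which exceeds the proved error.

\section{Conclusive remarks}

The two dimensional equation of \cite{MJK} forms an integrable pair with the space-type NLS equation once its coefficients are taken as in (\ref{C12}). This holds for every field strength and every nondegenerate carrier, and the pair approximates exact plasma motions up to times of order $\epsilon^{-3}$.

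The theorem has limits. It concerns analytic envelopes, it asserts the existence of suitably prepared solutions, and $\tau_0$ need not be large. In case (i) nothing drives the plasma, so the evolution in $\tau$ is produced by the fluid equations alone. Case (ii) is a statement of realizability, because the wave entering the slab is part of the construction. Whole plane validity for large envelopes remains open, as does the periodic problem of \cite{BG}. No claim is made that (\ref{KMN}) is integrable without its NLS partner.

\section{Appendix}

\noindent{\bf i) Linear coefficients.} With primes denoting $d/ds$ and $\omega^2=\alpha^2+sK_1$, we have $\omega'=K_1^2/2\omega$ and
\[
M=2k_y\omega',\qquad\omega_{xx}=2\omega'+4k_x^2\omega'',\qquad\omega_{xy}=4k_xk_y\omega'',\qquad\omega_{xxx}=12k_x\omega''+8k_x^3\omega'''.
\]

\noindent{\bf ii) Nonlinear frequency shift.} Consider a periodic wave with wave vector $k$, frequency $\tilde\omega$ and phase $\theta$. The mean of $n$ is one. The mean of $nv$ vanishes, by the momentum equation. Continuity then gives $n(\tilde\omega-k\cdot v)=\tilde\omega$. The divergence of the momentum equation, with $\curl v=\alpha(n-1)$, and Poisson's equation become
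\begin{equation}
\partial_\theta^2\Big(\frac{\tilde\omega^2}{2n^2}+s\phi\Big)=\alpha^2(n-1),\qquad e^\phi-s\,\partial_\theta^2\phi=n. \label{stokes}
\end{equation}
Put $n=1+(n_1e^{i\theta}+R_2n_1^2e^{2i\theta}+{\rm c.c.})+\dots$. The second equation gives the harmonics
\[
\phi_0=-K_1^2|n_1|^2,\qquad\phi_2=K_2\big(R_2-\tfrac12K_1^2\big)n_1^2,
\]
\[
\phi_1=K_1n_1\Big\{1+\big[\tfrac12K_1^3(1+K_2)-K_1K_2R_2\big]|n_1|^2\Big\}.
\]

Let $W=3\omega^2-sK_1^2K_2$, and note that $\Delta=4\omega^2-\alpha^2-4sK_2$. The second harmonic of the first equation in (\ref{stokes}) is
\[
-4\big[\omega^2(\tfrac32-R_2)n_1^2+s\phi_2\big]=\alpha^2R_2n_1^2 .
\]
Thus $R_2=2W/\Delta$, in agreement with the coefficient $C_2^{(2)}$ of \cite{MJK}. The first harmonic is
\[
\tilde\omega^2\big[1-(3R_2-6)|n_1|^2\big]n_1=\alpha^2n_1+s\phi_1 .
\]
Hence $\tilde\omega^2=\omega^2+G|n_1|^2+\dots$, with
\[
G=\frac{2W^2}\Delta-6\omega^2+\tfrac12sK_1^4(1+K_2).
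\]
The identity $3\omega^2-\Delta=3sK_1K_2$ turns this into the positive expression in (\ref{Gamma}). By (\ref{aeq}), $|n_1|^2=s|B_0|^2/2\omega$ to leading order. Therefore $\tilde\omega-\omega=sG|B_0|^2/4\omega^2$, which gives $\Gamma$.

\begin{thebibliography}{99}
\bibitem{Washimi} H. Washimi and T. Taniuti, Phys. Rev. Lett. {\bf 17}, 996 (1966).
\bibitem{Shimizu} K. Shimizu and Y. H. Ichikawa, J. Phys. Soc. Jpn. {\bf 33}, 789 (1972).
\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, Sov. Phys. JETP {\bf 39}, 285 (1974).
\bibitem{Nishinari} K. Nishinari, K. Abe and J. Satsuma, Phys. Plasmas {\bf 1}, 2559 (1994).
\bibitem{MJK} A. Mukherjee, M. S. Janaki and A. Kundu, arXiv:1806.04399.
\bibitem{KMN} A. Kundu, A. Mukherjee and T. Naskar, Proc. R. Soc. A {\bf 470}, 20130576 (2014); arXiv:1204.0916.
\bibitem{Singh} S. Singh, A. Mukherjee, K. Sakkaravarthi and K. Murugesan, arXiv:2001.06766.
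\bibitem{Kalyakin} L. A. Kalyakin, Math. USSR Sb. {\bf 60}, 457 (1988); P. Kirrmann, G. Schneider and A. Mielke, Proc. R. Soc. Edinburgh A {\bf 122}, 85 (1992).
\bibitem{LiuPu} H. Liu and X. Pu, arXiv:1801.07601 and arXiv:2512.07071; H. Liu, Y. Lu and X. Pu, arXiv:2509.07371.
\bibitem{FG} R. Feola and F. Giuliani, arXiv:2206.11836.
\bibitem{BG} A. Belloni and F. Giuliani, arXiv:2610.14786.
\bibitem{Kodama} Y. Kodama, J. Stat. Phys. {\bf 39}, 597 (1985); T. Kano, J. Phys. Soc. Jpn. {\bf 58}, 4322 (1989).
\bibitem{DMS} A. Degasperis, S. V. Manakov and P. M. Santini, Physica D {\bf 100}, 187 (1997).
\bibitem{CX} B. Cheng and C. Xie, arXiv:0906.4797.
\bibitem{CGS} W. Craig, P. Guyenne and C. Sulem, Wave Motion {\bf 47}, 552 (2010).
\bibitem{AKNS} R. Hirota, J. Math. Phys. {\bf 14}, 805 (1973); M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. {\bf 53}, 249 (1974).
\bibitem{Neishtadt} A. I. Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).
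\bibitem{HN} N. Hayashi and P. I. Naumkin, Amer. J. Math. {\bf 120}, 369 (1998).
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Indiana Univ. Math. J. {\bf 40}, 33 (1991).
\bibitem{Taylor} M. E. Taylor, {\it Pseudodifferential Operators and Nonlinear PDE} (Birkh\"auser, Boston, 1991).
\bibitem{Shatah} J. Shatah, Comm. Pure Appl. Math. {\bf 38}, 685 (1985).
\end{thebibliography}

\end{document}
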